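\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T2A,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\DD}{\text{\usefont{T2A}{cmr}{m}{n}\CYRD}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bo}{\mathscr{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cs}{\mathcal{C}^s}
\newcommand{\Fm}{\mathbf{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\DeclareMathOperator{\Mod}{Mod}
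\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cob}{Cob}

\begin{document}
\title[The closures determine the invariants]{Khovanov invariants of 4-ended tangles:\\ the closures determine the invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotelskiy, Watson, and Zibrowius showed that the invariants $L_T$ and $\DD_1(T)$ of a pointed 4-ended tangle $T$ agree over the field of two elements, and asked whether Bar-Natan's reduced complex is stronger. We prove that, over any field, all three carry exactly the same information as the reduced Khovanov homologies of the closures of $T$. The agreement of the three complexes extends to any number of ends and to all semilocal coefficient rings.
\end{abstract}

\maketitle

\section{Introduction}

Bar-Natan's construction \cite{BN} associates with a pointed 4-ended tangle $T$ a complex $\DD(T)$ over an algebra $\B$, which is a full subcategory of the wrapped Fukaya category of the 4-punctured sphere \cite{KWZ19}. This algebra has a central element $H$. There are three ways of passing from $\DD(T)$ to an invariant that computes reduced Khovanov homology. Setting $H=0$ gives Bar-Natan's reduced complex $\DD(T)^{\Bo}$ over the algebra $\Bo=\B/(H)$. Including $\Bo$ into an $A_\infty$-category $\A$ of figure-8 curves gives the twisted complex $L_T$ of Hedden, Herald, Hogancamp, and Kirk \cite{HHHK}. Finally, the mapping cone of $H$ on $\DD(T)$ is the complex $\DD_1(T)$ of \cite{KWZ19}.

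Kotelskiy, Watson, and Zibrowius proved that $L_T$ and $\DD_1(T)$ determine each other over the field $\F$ of two elements \cite{KWZ20}. They closed their paper by asking whether $\DD(T)^{\Bo}$ is a stronger invariant. We show that it is not, and we identify the information that the three complexes share. If $U$ is a tangle with the same oriented ends as $T$, write $U^*\cup T$ for the link obtained by gluing $T$ to the reflection of $U$ with reversed orientation. We call this link a \emph{closure} of $T$ and place its basepoint at the marked end.

\begin{main}
Fix a field $\kk$ of coefficients. For pointed 4-ended tangles $T$ and $T'$ with the same oriented ends, the following are equivalent:
\begin{enumerate}
\item[(a)] $L_T\simeq L_{T'}$;
\item[(b)] $\DD_1(T)\simeq\DD_1(T')$;
\item[(c)] $\DD(T)^{\Bo}\simeq\DD(T')^{\Bo}$;
\item[(d)] $\Khr(U^*\cup T)\cong\Khr(U^*\cup T')$ for all tangles $U$ with these oriented ends;
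\item[(e)] the isomorphism in \textup{(d)} exists whenever $U$ is rational, $U=T$, or $U=T'$.
\end{enumerate}
\end{main}

All equivalences here are bigraded; for the ungraded version see Remark~\ref{rem:ungraded}. The implication (d)$\Rightarrow$(a) is a converse to the gluing theorems of \cite{HHHK,KWZ19}. It says that every tangle invariant which computes the reduced Khovanov homology of all closures is at least as strong as $L_T$. The comparison of the complexes themselves holds more generally.

\begin{theorem}\label{thm:rings}
Consider pointed tangles with any fixed number of ends, and coefficients in a commutative ring $R$.
\begin{enumerate}
\item There is a cohomologically full and faithful functor $\Mod^{\A}\to\Mod^{\B}$ that sends $L_T$ to $\DD_1(T)$, up to homotopy, for all $T$. Hence \textup{(c)}$\Rightarrow$\textup{(a)}$\Leftrightarrow$\textup{(b)}.
\item If $R$ is semilocal, then \textup{(a)}, \textup{(b)}, and \textup{(c)} are equivalent. For general $R$, condition \textup{(b)} therefore implies \textup{(c)} after localising at any prime ideal.
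\end{enumerate}
\end{theorem}

The invariant $L_T$ was defined in \cite{HHHK} for four ends and $R=\F$; we extend the definition algebraically in Sections~\ref{sec:algebras} and~\ref{sec:invariants}. Two examples mark the limits of these results.

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item There are 4-ended tangles $T$ and $T'$ that satisfy \textup{(a)--(c)} over every commutative ring, but with $\DD(T)\not\simeq\DD(T')$ over every non-zero one.
\item For four ends and $R=\Z$, there are complexes $Y_1$ and $Y_2$ over $\B$ whose mapping cones of $H$ are homotopy equivalent, but whose reductions modulo $H$ are not.
\end{enumerate}
\end{theorem}

We do not know whether complexes like $Y_1$ and $Y_2$ arise from tangles. So for tangles over $\Z$, we prove (b)$\Rightarrow$(c) only one prime at a time.

\subsection{Immersed curves}
Over a field, $\DD_1(T)$ is equivalent to a multicurve $\Khr(T)$ \cite{KWZ19}. The Main Theorem therefore says that this multicurve can be recovered from the link homologies that it computes.

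The proof of (e)$\Rightarrow$(c) relies on the classification of the components of $\Khr(T)$ by Kotelskiy, Watson, and Zibrowius, first over $\F$ \cite{KWZ22} and then over all fields \cite{KWZ26}. Theorems~\ref{thm:rings} and~\ref{thm:examples} are independent of it. From the classification we deduce a normal form for $\DD(T)^{\Bo}$; the complexes of rational tangles were described by Thompson \cite{Tho}. Rational closures detect the total length of the summands of each slope. Once these totals are fixed, the dimension of the morphism space becomes a positive definite quadratic form, so that testing against $T$ and $T'$ is enough. The same kind of positivity underlies the similarity criterion for matrices of Byrnes and Gauger \cite{BG}.

\subsection{Notation, conventions, references}
As in \cite{KWZ20}, we do not distinguish between an algebra with a fixed set of idempotents and the corresponding category. We write $\Mod^{\mathcal X}$ for the category of bounded, finitely generated, bigraded twisted complexes over $\mathcal X$, and $\simeq$ for homotopy equivalence. Over an ordinary algebra, these are bounded complexes of graded projective modules. The letters $t$ and $q$ denote the homological and quantum shifts, and $\Mor(X,Y)$ is the complex of morphisms of all bidegrees.

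A quasi-isomorphism of $A_\infty$-categories induces a cohomologically full and faithful functor on twisted complexes \cite[Section~3]{Seidel}. The proof, which filters the morphism complexes and applies the five lemma, works over any $R$.

\subsection{Outline}
Section~\ref{sec:algebras} sets up the algebras, and Section~\ref{sec:invariants} defines the invariants and proves Theorem~\ref{thm:rings}. Section~\ref{sec:linear} establishes the normal form and the dimension formulas from which the Main Theorem is deduced in Section~\ref{sec:proof}. Theorem~\ref{thm:examples} is proved in Section~\ref{sec:examples}.

\section{The algebras}\label{sec:algebras}

\subsection{The algebras \texorpdfstring{$\B$ and $\Bo$}{B and curly B}}
Fix a positive even number of points on the boundary of a disc and mark one of them. Let $\B$ be the full subcategory of Bar-Natan's category $\Cob_{/l}$, with coefficients in $R$, whose objects are the crossingless tangles without closed components. Up to sign, the central element $H$ adds a handle to the marked component of a cobordism; it has quantum degree $-2$. The algebra $\B$ is free of finite rank over $R[H]$ and is obtained from its integral version by extension of scalars \cite[Section~4]{KWZ19}. Put $\Bo=\B/(H)$. For a complex $X$ over $\B$, write $\overline X$ for its reduction modulo $H$ and
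\[
\Cone_H(X)=[\,t^{-1}q^{-2}X\xrightarrow{\;H\;}X\,].
\]

For four ends, $\B$ has two objects $\bullet$ and $\circ$. It is generated by an arrow $S$ in each direction between them and a loop $D$ at each of them, subject to $DS=SD=0$ \cite[Theorem~1.1]{KWZ19}. The quantum degrees of $S$ and $D$ are $-1$ and $-2$, and $H=D-S^2$. In $\Bo$ we write $c=D=S^2$. Then $cS=Sc=0$, and $\Bo$ has a basis consisting of $1$ and $c$ at each object together with the two arrows $S$.

\subsection{The algebras \texorpdfstring{$\Cc$, $\Cs$, and $\A$}{C, Cs, and A}}
Let $\Cc$ be the full dg subcategory of $\Mod^{\B}$ on the objects $\Cone_H(a)$, where $a$ runs through the objects of $\B$. It is obtained from $\B$ by adjoining the two off-diagonal matrix units $\epsilon$ and $\theta$, of homological degrees $-1$ and $1$. They commute with $\B$ and satisfy
\[
\epsilon^2=\theta^2=0,\qquad \epsilon\theta+\theta\epsilon=1,\qquad d\epsilon=H,\qquad d\theta=0.
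\]
Let $\Cs=\B\oplus\B\epsilon$. This is a dg subalgebra, and $\Cc=\Cs\oplus\Cs\theta$ as complexes. Since $H$ is not a zero divisor, the quotient map $\pi\colon\Cs\to\Bo$ is a quasi-isomorphism. For four ends over $\F$, these are the algebras $\Cc$ and $\Cs$ of \cite{KWZ20}.

\begin{definition}
A \emph{model} is a minimal $A_\infty$-category $\A$ that contains $\Bo$ as an $A_\infty$-subcategory, together with a quasi-isomorphism $\Fm\colon\A\to\Cc$ that restricts to an $A_\infty$-functor $\Fm^s\colon\Bo\to\Cs$ whose linear term is a section of $\pi$.
\end{definition}

For four ends over $\F$, the category of figure-8 curves from \cite{HHHK} is a model. This is the content of \cite[Section~4]{KWZ20}, where $\Fm$ is given by explicit bihomogeneous formulas.

\begin{lemma}
Models exist for every $R$ and every number of ends.
\end{lemma}

\begin{proof}
Choose a homogeneous $R$-linear section $\sigma\colon\Bo\to\B$ that respects the idempotents and fixes the identity morphisms. Together with $\pi$ and the homotopy $b\mapsto\epsilon\,(b-\sigma\pi b)/H$ for $b\in\B$, extended by zero to $\B\epsilon$, it is a deformation retraction of $\Cs$ onto $\Bo$. Use the same retraction on $\Cs\theta$. The homological perturbation lemma \cite[Section~1i]{Seidel} gives a minimal $A_\infty$-structure on $\A=\Bo\oplus\Bo\theta$ and a quasi-isomorphism $\Fm\colon\A\to\Cc$. When all inputs lie in $\Bo$, the perturbation formulas never leave $\Cs$. So $\Bo$ is closed under all operations and $\Fm$ restricts as required. On $\Bo$, the operation $\mu^2$ is the usual product, and the others vanish because $\Bo$ lies in homological degree $0$.
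\end{proof}

From now on, fix a model $\A$. All statements below hold for every choice.

\section{Comparing the complex-valued invariants}\label{sec:invariants}

\subsection{The invariants}
Let $T$ be an oriented pointed tangle. Delooping Bar-Natan's complex gives $\DD(T)\in\Mod^{\B}$, well-defined up to homotopy \cite{BN,KWZ19}. Set
\[
\DD(T)^{\Bo}=\overline{\DD(T)}\qquad\text{and}\qquad\DD_1(T)=\Cone_H(\DD(T)).
\]
Let $L_T$ be the complex $\DD(T)^{\Bo}$ regarded as a twisted complex over $\A$. For four ends over $\F$, these are the invariants compared in \cite{KWZ20}, up to a fixed overall shift.

A twisted complex over $\Cc$ has a total complex over $\B$, and totalisation is full and faithful. Let $\Phi$ be the composite
\[
\Mod^{\A}\xrightarrow{\;\Fm\;}\Mod^{\Cc}\longrightarrow\Mod^{\B}.
\]
It is cohomologically full and faithful.

\begin{proposition}\label{prop:embedding}
For every $X\in\Mod^{\B}$, we have $\Phi(\overline X)\simeq\Cone_H(X)$.
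\end{proposition}

\begin{proof}
Let $X^s$ be the complex $X$ regarded over $\Cs\supset\B$. Its total complex is $\Cone_H(X)$, and $\pi(X^s)=\overline X$. The $A_\infty$-functor $\pi\circ\Fm^s\colon\Bo\to\Bo$ is the identity, since its higher terms have negative homological degree. So $\pi(\Fm^s\overline X)=\overline X$ as well. As $\pi$ is cohomologically full and faithful on twisted complexes, $\Fm^s\overline X\simeq X^s$. Now totalise.
\end{proof}

The proof also shows that $\DD(T)^{\Bo}$ is equivalent to the invariant $\DD(T)^{\Cs}=\DD(T)^s$ that appears in the question of \cite{KWZ20}.

\subsection{Cancellation}
The starting point is the observation, familiar from the theory of liftings of modules \cite{ADS}, that reducing the cone modulo $H$ splits it:
\begin{equation}\label{eq:split}
\overline{\Cone_H(X)}=\overline X\oplus t^{-1}q^{-2}\,\overline X.
\end{equation}

\begin{proposition}\label{prop:cancel}
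Let $R$ be semilocal and $X,Y\in\Mod^{\B}$. If $\Cone_H(X)\simeq\Cone_H(Y)$, then $\overline X\simeq\overline Y$.
\end{proposition}

\begin{proof}
Suppose first that $R$ is a complete Noetherian local ring, for instance a field. Consider bounded complexes of finitely generated graded projective $\Bo$-modules. Their rings of degree-preserving chain endomorphisms are finite over $R$, and idempotents split. So these complexes form a Krull--Schmidt category, and so does their homotopy category. Shifts act freely on the indecomposable objects of the latter, because a non-contractible complex has non-zero homology in finitely many bidegrees. The free abelian group on the indecomposables is thus a free module over
\[
\Lambda=\Z[t^{\pm1},q^{\pm1}].
\]
By \eqref{eq:split}, the element $[\overline X]-[\overline Y]$ of this module is annihilated by $1+t^{-1}q^{-2}$. Hence it is zero, and $\overline X\simeq\overline Y$.

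Now let $R$ be semilocal, with maximal ideals $\mathfrak m_1,\dots,\mathfrak m_r$. The complexes $X$ and $Y$ and the given homotopy equivalence are defined over a finitely generated, hence Noetherian, subring $R_0$. Let $M$ be the finitely generated $R_0$-module of degree-preserving chain maps $\overline X\to\overline Y$. Fix $i$ and let $\widehat R$ be the completion of the localisation of $R_0$ at $\mathfrak m_i\cap R_0$. By flatness, $M\otimes\widehat R$ is the module of chain maps over $\widehat R$, and by the first case it contains a homotopy equivalence. Some $f_i\in M$ agrees with a unit multiple of this equivalence modulo the maximal ideal of $\widehat R$. Then the cone of $f_i$ is acyclic over $R/\mathfrak m_i$.

Choose $e_i\in R$ with $e_i\equiv\delta_{ij}$ modulo $\mathfrak m_j$, and put $f=\sum_i e_if_i$. The cone of $f$ is a bounded complex of finite free $R$-modules that is acyclic modulo every maximal ideal, so it is acyclic. A bounded acyclic complex of projective $\Bo$-modules is contractible. Hence $f$ is a homotopy equivalence.
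\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Part (1) is Proposition~\ref{prop:embedding} for $X=\DD(T)$. Part (2) follows from part (1) and Proposition~\ref{prop:cancel}.
\end{proof}

\section{Linear complexes}\label{sec:linear}

In this section and the next, tangles have four ends and $R=\kk$ is a field.

\subsection{Gluing and twisting}
For complexes $Z$ and $W$ over $\Bo$, let $\langle Z,W\rangle\in\Lambda$ be the Poincar\'e polynomial of the homology of $\Mor(Z,W)$, and let $N(Z,W)$ be the total dimension of this homology. The morphism space between two crossingless tangles is the reduced Khovanov complex of their union, and reflection dualises the cube of resolutions. This gives the algebraic form of the gluing theorem \cite[Section~4]{KWZ19}: up to a shift independent of $U$ and $T$,
\begin{equation}\label{eq:gluing}
\Khr(U^*\cup T)\cong \operatorname{H}_*\Mor\bigl(\DD(U)^{\Bo},\DD(T)^{\Bo}\bigr).
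\end{equation}
The sum of the coefficients of $c$ is a non-degenerate symmetric trace on $\Bo$. So $\Mor(Z,W)$ and $\Mor(W,Z)$ are dual, and $N$ is symmetric. Moreover, in an exact triangle, $N(W,-)$ of any term is at most the sum of its values on the other two.

A \emph{slope} is a primitive vector $v\in\Z^2$ up to sign. Write $|v\wedge w|$ for the absolute value of the determinant. Let $Q_v$ denote both the rational tangle of slope $v$ and its complex over $\Bo$, the latter up to shift. We choose coordinates such that $Q_{(1,0)}=\bullet$, $Q_{(0,1)}=\circ$, and the twist tangles have the complexes
\[
Q_{(n,1)}=[\circ\xrightarrow{S}\bullet\xrightarrow{c}\cdots\xrightarrow{c}\bullet],
\qquad
Q_{(-n,1)}=[\bullet\xrightarrow{c}\cdots\xrightarrow{c}\bullet\xrightarrow{S}\circ],
\]
each with $n\geq1$ generators $\bullet$; see \cite{KWZ19,Tho}. For $v\neq w$, the link $Q_v^*\cup Q_w$ is a non-split alternating link of determinant $|v\wedge w|$. Its reduced Khovanov homology has rank equal to the determinant and no torsion \cite{MO}, so
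\begin{equation}\label{eq:rational}
N(Q_v,Q_w)=|v\wedge w|\qquad(v\neq w).
\end{equation}

Attaching a braid $\tau$ to the three unmarked ends defines a $\kk[H]$-linear functor on $\Mod^{\B}$ and a compatible functor on $\Mod^{\Bo}$. By Reidemeister invariance, these are equivalences up to homotopy, and $\tau\DD(T)\simeq\DD(\tau T)$ up to shift. In particular, braids preserve $N$. They act on slopes through a surjection onto $\mathit{PSL}_2(\Z)$, with $\tau Q_v=Q_{\tau v}$.

\subsection{A normal form}
The \emph{standard complexes} over $\Bo$ are
\begin{align*}
C_n&=[\bullet\xrightarrow{c}\cdots\xrightarrow{c}\bullet] &&(n\geq1),\\
E_n&=[\circ\xrightarrow{S}\bullet\xrightarrow{c}\cdots\xrightarrow{c}\bullet\xrightarrow{S}\circ] &&(n\geq2\text{ even}),
\end{align*}
each with $n$ generators $\bullet$. They are indecomposable, as their degree-preserving chain endomorphisms are scalars. The complex $E_n$ is the reduction of
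\[
\widetilde E_n=[\circ\xrightarrow{S}\bullet\xrightarrow{D}\bullet\xrightarrow{S^2}\bullet\xrightarrow{D}\cdots\xrightarrow{S^2}\bullet\xrightarrow{D}\bullet\xrightarrow{S}\circ].
\]
Number the generators of $E_n$ and $\widetilde E_n$ by their homological degrees $0,\dots,n+1$. Let $D_0$ and $D_{n+1}$ be the endomorphisms of $\widetilde E_n$ given by $D$ on the first and on the last generator, respectively.

We use the classification of the components of $\Khr(T)$ and their naturality under twisting only for the underlying curves. In terms of complexes, these results say the following.

\begin{theorem}[Kotelskiy--Watson--Zibrowius \cite{KWZ26}; see also \cite{KWZ22}]\label{thm:geography}
For every pointed 4-ended tangle $T$, the complex $\DD_1(T)$ is homotopy equivalent to a direct sum of components $\gamma$, each of which has a slope. If $\gamma$ has slope $v$ and $\tau$ is a braid, then $\tau\gamma$ is a component of $\DD_1(\tau T)$ of slope $\tau v$. Up to homotopy and shift, a component of slope $(1,0)$ has one of two forms:
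\begin{enumerate}
\item[(r)] all its generators are $\bullet$;
\item[(s)] it is the mapping cone of the endomorphism $\phi_M=D_0\otimes1+D_{n+1}\otimes M$ of $\widetilde E_n\otimes\kk^r$, for some even $n\geq2$ and some $M\in\mathit{GL}_r(\kk)$.
\end{enumerate}
\end{theorem}

The two cases cover the rational curves $\mathbf r_n(0)$ and the special curves $\mathbf s_n(0)$, with arbitrary local systems.

\begin{definition}
A complex $Z$ over $\Bo$ is \emph{linear of slope $v$} if, for every braid $\tau$ with $\tau v=(1,0)$, the complex $\tau Z$ is homotopy equivalent to a shift of a standard complex.
\end{definition}

\begin{proposition}\label{prop:normal}
Every indecomposable summand of $\DD(T)^{\Bo}$ is linear.
\end{proposition}

\begin{proof}
By \eqref{eq:split} and the Krull--Schmidt property, such a summand $Z$ is a summand of $\overline\gamma$ for some component $\gamma$ of $\DD_1(T)$. Let $v$ be the slope of $\gamma$ and let $\tau v=(1,0)$. Then $\tau Z$ is an indecomposable summand of $\overline{\tau\gamma}$. So it suffices to show that, for a component $\gamma$ of slope $(1,0)$, the complex $\overline\gamma$ is a sum of shifted standard complexes.

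In case (r), cancel all invertible entries of the differential of $\overline\gamma$. What remains is $c$ times a homogeneous nilpotent matrix, and its Jordan blocks are shifts of the complexes $C_n$.

In case (s), note first that
\begin{equation}\label{eq:H}
H\simeq D_0+D_{n+1}\quad\text{on }\widetilde E_n.
\end{equation}
A homotopy is obtained by reversing each arrow and replacing the labels $S$, $D$, $S^2$ by $-S$, $1$, $-1$, respectively. Next, $H$ is null-homotopic on any complex of the form $\Cone_H(X)$, and hence on $\gamma$. So $H$ times the inclusion of the target of $\phi_M$ into $\gamma$ is null-homotopic. By exactness, $H\simeq\phi_M\circ\psi$ for a degree-preserving chain endomorphism $\psi$ of $\widetilde E_n\otimes\kk^r$. For degree reasons $\psi$ consists of one $r\times r$ matrix for each generator of $\widetilde E_n$, and these matrices agree because $\psi$ is a chain map. Thus
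\[
D_0\otimes(1-\psi)+D_{n+1}\otimes(1-M\psi)\simeq0.
\]
The only arrows at the two end generators are labelled $S$, so a null-homotopic map has no $D$ term at these generators. Hence $\psi=M=1$. By \eqref{eq:H}, $\gamma\simeq\Cone_H(\widetilde E_n)\otimes\kk^r$, and by \eqref{eq:split}, $\overline\gamma$ is a sum of shifts of $E_n$.
\end{proof}

\subsection{Counting morphisms}
We treat equal slopes first.

\begin{lemma}\label{lem:parallel}
Whenever the complexes are defined,
\[
N(C_m,C_n)=2\min(m,n),\qquad N(C_m,E_n)=0,\qquad N(E_m,E_n)=2\min(m,n).
\]
\end{lemma}

\begin{proof}
The complex $\Mor(C_m,C_n)$ consists of two copies of $\operatorname{Hom}(\kk^m,\kk^n)$, the coefficients of $1$ and of $c$. Up to signs that can be absorbed into the bases, the differential maps the first to the second by $f\mapsto J_nf-fJ_m$, where $J_m$ and $J_n$ are nilpotent Jordan blocks. Its kernel and cokernel both have dimension $\min(m,n)$.

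Write $a_j$ for the morphism labelled $a$ into generator $j$ of $E_n$. The differential of $\Mor(\bullet,E_n)$ pairs off all basis elements:
\[
S_0\mapsto c_1,\qquad 1_j\mapsto c_{j+1}\ \ (1\leq j<n),\qquad 1_n\mapsto S_{n+1}.
\]
So this complex is acyclic, and $N(C_m,E_n)=0$.

The differential of $\Mor(\circ,E_n)$ consists of $1_0\mapsto S_1$ and $S_n\mapsto c_{n+1}$. Its homology has one generator in each of the $n$ homological degrees in
\[
I=\{0\}\cup\{j\mid 2\leq j\leq n-1\}\cup\{n+1\}.
\]
By symmetry, we may assume $m\geq n$. Filter $\Mor(E_m,E_n)$ by the generators of $E_m$. Only generators $0$ and $m+1$ contribute to the first page of the spectral sequence, and each contributes $n$ dimensions. A differential between these contributions would send a class indexed by $j\in I$ to one indexed by $j-m\in I$. This forces $j=n+1$ and $j-m\in\{0,1\}$. But $1\notin I$, and $j-m$ is odd. So the spectral sequence collapses and $N(E_m,E_n)=2n$.
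\end{proof}

Define the \emph{length} of a linear complex by $\ell(Z)=\frac12N(Z,Z)$. It is invariant under braids, and $\ell(C_n)=\ell(E_n)=n$. The next formula is an algebraic counterpart of the intersection counts for curves used in \cite{KLMWZ,KWZ21}.

\begin{lemma}\label{lem:transverse}
Let $Z$ be linear of slope $v$ and let $w\neq v$. Then $N(Q_w,Z)=\ell(Z)\,|v\wedge w|$. If $W$ is linear of slope $w$, then $N(W,Z)=\ell(W)\,\ell(Z)\,|v\wedge w|$.
\end{lemma}

\begin{proof}
We prove the following claim. If a complex $W$ satisfies $N(W,Q_u)=m\,|w\wedge u|$ for some constant $m$ and all $u\neq w$, then $N(W,Z)=m\,\ell(Z)\,|v\wedge w|$. By \eqref{eq:rational}, the claim applies to $W=Q_w$ with $m=1$, which gives the first formula. By the first formula and symmetry, it then applies to a linear complex $W$ with $m=\ell(W)$, which gives the second.

After applying a braid, we may assume that $v=(1,0)$ and $w=(a,b)$ with $-b\leq a<0$. Then $Z$ is $C_n$ or $E_n$ with $n=\ell(Z)$, and $|v\wedge w|=b$. By hypothesis,
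\[
N(W,\bullet)=mb,\qquad N(W,\circ)=m|a|,\qquad N(W,Q_{(n,1)})=m(nb+|a|).
\]
The complex $C_n$ is a subcomplex of $Q_{(n,1)}$ with quotient $\circ$, and $Q_{(n,1)}$ is the quotient of $E_n$ by a subcomplex $\circ$. In both cases,
\[
N(W,Z)\geq N(W,Q_{(n,1)})-N(W,\circ)=mnb.
\]
Conversely, $N(W,C_n)\leq n\,N(W,\bullet)=mnb$. The complex $E_n$ contains $Q_{(-n,1)}$ with quotient $\circ$, and $w\neq(-n,1)$ since $n\geq2$. Hence
\[
N(W,E_n)\leq N(W,Q_{(-n,1)})+N(W,\circ)=m(nb-|a|)+m|a|=mnb.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $\mathcal Z$ be a finite set of linear complexes, no two of which are homotopy equivalent up to shift. Extend $N$ bilinearly to real linear combinations.

\begin{proposition}\label{prop:positive}
Let $\eta=\sum_{Z\in\mathcal Z}\eta_Z Z$ be a non-zero real linear combination. If $N(Q_w,\eta)=0$ for a set of slopes $w$ that is dense in $\mathbb{RP}^1$, then $N(\eta,\eta)>0$.
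\end{proposition}

\begin{proof}
For each slope $v$, let $\lambda_v$ be the sum of $\eta_Z\,\ell(Z)$ over all $Z\in\mathcal Z$ of slope $v$. By Lemma~\ref{lem:transverse},
\[
\sum_v\lambda_v\,|v\wedge w|=0
\]
for all but finitely many $w$ in the given set. By continuity and homogeneity, this holds for all $w\in\mathbb R^2$. At the point $w=v$, every function $w\mapsto|v'\wedge w|$ with $v'\neq v$ is differentiable, whereas $w\mapsto|v\wedge w|$ is not. Hence $\lambda_v=0$ for all $v$.

By Lemma~\ref{lem:transverse} again, pairs of complexes with different slopes contribute
\[
\sum_{v\neq v'}\lambda_v\lambda_{v'}\,|v\wedge v'|=0
\]
to $N(\eta,\eta)$. For each slope $v$, fix a braid that takes $v$ to $(1,0)$. Divide the complexes of slope $v$ into two families, according to whether this braid takes them to some $C_n$ or to some $E_n$. Since $\min(m,n)$ counts the integers $j\geq1$ with $j\leq m$ and $j\leq n$, Lemma~\ref{lem:parallel} gives
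\[
N(\eta,\eta)=2\sum_{\text{families }\mathcal F}\ \sum_{j\geq1}\Bigl(\sum_{Z\in\mathcal F,\ \ell(Z)\geq j}\eta_Z\Bigr)^2.
\]
The members of a family have distinct lengths. So the right-hand side vanishes only if $\eta=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Conditions (a), (b), and (c) are equivalent by Theorem~\ref{thm:rings}. The implication (c)$\Rightarrow$(d) follows from \eqref{eq:gluing}, and (d)$\Rightarrow$(e) is immediate.

Assume (e). Let $\mathcal Z$ be a set of representatives, up to shift, of the indecomposable summands of $\DD(T)^{\Bo}$ and $\DD(T')^{\Bo}$. These are linear by Proposition~\ref{prop:normal}. Recording multiplicities and shifts, write
\[
\xi=[\DD(T)^{\Bo}]-[\DD(T')^{\Bo}]=\sum_{Z\in\mathcal Z}\xi_Z Z,\qquad \xi_Z\in\Lambda.
\]
We must show that $\xi=0$. The pairing $\langle-,-\rangle$ extends to such sums. It is $\Lambda$-linear in the second variable and conjugate-linear in the first, where conjugation inverts $t$ and $q$.

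By \eqref{eq:gluing}, the cases $U=T$ and $U=T'$ of (e) say that both $\DD(T)^{\Bo}$ and $\DD(T')^{\Bo}$ pair to zero with $\xi$. Hence $\langle\xi,\xi\rangle=0$. Likewise, $\langle Q_w,\xi\rangle=0$ whenever $Q_w$ can be oriented to match the ends of $T$. This excludes only those $Q_w$ that join the two incoming ends, that is, one of the three non-zero residue classes of $w$ modulo $2$. The remaining slopes are dense.

Suppose $\xi\neq0$. Choose integers $\alpha,\beta$ such that some $\xi_Z$ remains non-zero under the substitution $t=e^{\alpha x}$, $q=e^{\beta x}$. Expanding in $x$ gives $\xi=x^k\eta+O(x^{k+1})$, where $\eta$ is a non-zero real linear combination of the elements of $\mathcal Z$. Conjugation becomes $x\mapsto-x$, and $\langle Z,W\rangle=N(Z,W)+O(x)$. Therefore
\[
\langle Q_w,\xi\rangle=x^kN(Q_w,\eta)+O(x^{k+1}),\qquad
\langle\xi,\xi\rangle=(-1)^kx^{2k}N(\eta,\eta)+O(x^{2k+1}).
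\]
So $N(Q_w,\eta)=0$ for a dense set of slopes, and $N(\eta,\eta)=0$. This contradicts Proposition~\ref{prop:positive}.
\end{proof}

\begin{remark}\label{rem:ungraded}
Over $\F$, one may forget all gradings, as in \cite{KWZ20}. The Main Theorem remains true, with (d) and (e) now comparing total dimensions. Indeed, (c)$\Rightarrow$(a)$\Leftrightarrow$(b) and (c)$\Rightarrow$(d) hold as before. Ungraded finite-dimensional complexes also have the Krull--Schmidt property, so \eqref{eq:split} gives (b)$\Rightarrow$(c) by cancelling a factor of $2$. For (e)$\Rightarrow$(c), apply Proposition~\ref{prop:positive} directly to $\xi$ at $t=q=1$. Thus the question of \cite{KWZ20} has a negative answer both with and without gradings.
\end{remark}

\begin{remark}
One cannot restrict (d) to closures that are knots. Following Wehrli \cite{Weh}, let $T$ and $T'$ be obtained from $\bullet$ by tying a trefoil into the marked and the unmarked strand, respectively. If $U^*\cup T$ is a knot, then $U^*\cup T'$ is the same knot. But for $U=\bullet$ and $\kk=\mathbb Q$, the two homologies have dimensions $6$ and $4$.
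\end{remark}

\section{Two examples}\label{sec:examples}

\subsection{The invariant \texorpdfstring{$\DD(T)$}{D(T)} is strictly stronger}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(1)]
For a pointed link $L$, let $T_L$ be the connected sum of $L$ with the marked strand of $\bullet$. Then $\DD(T_L)$ is the reduced Bar-Natan complex of $L$ tensored over $R[H]$ with $\bullet$. Likewise, $\DD(T_L)^{\Bo}$ is the reduced Khovanov complex of $L$ tensored over $R$ with $\bullet$.

Let $K_1$ be the Hopf link and let $K_3$ be the two-bridge link $6^2_2$ with fraction $10/3$. Their linking numbers are $\pm1$ and $\pm3$. Writing $m$ for the mirror image and taking all connected sums at the basepoint, put
\[
L=K_3\,\#\,mK_3,\qquad L'=K_1\,\#\,mK_1\,\#\,4_1\,\#\,4_1.
\]
The reduced integral Khovanov homology of a non-split alternating link is free and lies on a single diagonal \cite{MO}. Up to a monomial, its Poincar\'e polynomial is thus a polynomial in $z=tq^2$ whose coefficients are the absolute values of those of the Jones polynomial. For the amphichiral knot $4_1$, it is exactly $p=z^{-2}+z^{-1}+1+z+z^2$. For $K_1$ and $K_3$, up to monomials, it is $z^{-1}+z$ and
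\[
z^{-3}+z^{-2}+2z^{-1}+2+2z+z^2+z^3=(z^{-1}+z)\,p,
\]
respectively. Mirroring inverts the monomials. So $L$ and $L'$ both have free homology with Poincar\'e polynomial $(z^{-1}+z)^2p^2$, and their reduced integral Khovanov complexes are homotopy equivalent. Hence $T_L$ and $T_{L'}$ satisfy (c), and therefore (a) and (b), over every ring.

Suppose that $\DD(T_L)\simeq\DD(T_{L'})$ over a non-zero ring. Passing to a residue field, we may assume that the ring is a field. Since $\Mor(\circ,\bullet)$ is free of rank one over $R[H]$, applying $\Mor(\circ,-)$ shows that the reduced Bar-Natan complexes of $L$ and $L'$ are homotopy equivalent. Now set $H=1$. By the argument of Lee and Turner \cite{Lee,Tur}, the homology then has one generator for each sublink not containing the basepoint. Its homological degree is twice the linking number of the sublink with its complement. These degrees are $-6,0,0,6$ for $L$ and $-2,0,0,2$ for $L'$, a contradiction.
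\end{proof}

\subsection{Cancellation fails over the integers}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(2)]
Let $V$ be the graded free module over $\Z[J]/(J^3)$ on generators $x$ and $y$ of degrees $0$ and $1$, where $J$ has degree $1$. For $u\in\{1,2\}$, put $g=Jy+uJ^2x$. Let $W_u\subset V$ be the subgroup with basis $x,\ y,\ 5Jx,\ 5g$. Choose integers $\alpha,\beta$ with $\alpha u+5\beta=1$, and define an additive map $\nu\colon V\to V$ of degree $1$ by
\[
\nu x=-\alpha y+5\beta Jx,\quad \nu y=5\beta g,\quad \nu Jx=\alpha g,\quad \nu Jy=\alpha uJ^2y,\quad \nu J^2x=-\alpha J^2y.
\]
Then $\nu g=0$, and one reads off that $\nu^2=0$, $\nu J+J\nu=J^2$, and $\nu W_u\subset W_u$. In particular, $(J-\nu)^2=0$.

Let $Y_u=(W_u\otimes\circ)\oplus(V\otimes\bullet)$. Elements of degree $j$ in $V$ and in $W_u$ are given the bidegrees $t^jq^{2j}$ and $t^{j-1}q^{2j-1}$, respectively. The differential is $\nu H$ on the first summand, $(J-\nu)D+\nu S^2$ on the second, and $\iota S$ from the first to the second, where $\iota\colon W_u\to V$ is the inclusion. It squares to zero by the identities above and $HS=-S^3$. Modulo $H$, it becomes $\iota S+Jc$.

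\emph{The reductions are not equivalent.} The differentials of $\overline Y_1$ and $\overline Y_2$ have entries in the nilpotent ideal generated by $S$. So a homotopy equivalence $\overline Y_1\to\overline Y_2$ is an isomorphism. For degree reasons, it consists of isomorphisms $f\colon V\to V$ and $f'\colon W_1\to W_2$, and a term $\varphi S$ with $\varphi\colon V\to W_2$ of degree $1$. The chain map condition reads
\[
f\iota=\iota f',\qquad \varphi\iota=0,\qquad fJ=Jf+\iota\varphi.
\]
Now $W_1$ has finite index in $V$ in degrees $0$ and $1$, and $W_2$ vanishes in degrees above $2$. So $\varphi=0$. Thus $f$ is $\Z[J]$-linear and $f(W_1)=W_2$. Write $fx=\varepsilon x$ and $fy=\varepsilon'y+mJx$, with $\varepsilon,\varepsilon'\in\{\pm1\}$. As $fy\in W_2$, the integer $m$ is divisible by $5$. Comparing $W_1$ and $W_2$ in degree $2$ gives $m+\varepsilon=2\varepsilon'$, which is impossible modulo $5$.

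\emph{The cones are equivalent.} The generators $x,5Jx\in W_u$ and $x,Jx,J^2x\in V$ span a subcomplex $A\subset\overline Y_u$ that is independent of $u$. The quotient is isomorphic to a shift of $A$. The connecting map is $\pm u\chi$, where $\chi$ has the single component $-5S$ from the generator $5Jx\in W_u$ to the generator $J^2x\in V$. Lift the differential $d$ of $A$ to a map $\tilde d$ on the corresponding projective $\B$-module $\widetilde A$, by lifting $x\xrightarrow{c}Jx$ to $D$ and $Jx\xrightarrow{c}J^2x$ to $S^2$. Then $\tilde d^{\,2}=H\chi$, so $\chi$ is the operator of Eisenbud \cite{Eis}. The module $\widetilde A\oplus t^{-1}q^{-2}\widetilde A$ with the differential
\[
\hat d=\begin{pmatrix}\tilde d&H\\-\chi&-\tilde d\end{pmatrix}
\]
is a complex over $\B$. Let $p_1$ and $p_2$ be the two projections followed by reduction modulo $H$. Then $p_1$ is a quasi-isomorphism onto $A$, and $\chi p_1=-(p_2\hat d+dp_2)$. Hence $\chi$ vanishes in the derived category of $\B$-modules. In that category,
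\[
\Cone_H(Y_u)\cong\overline Y_u\cong A\oplus tq^2A,
\]
independently of $u$. Bounded complexes of projectives that are isomorphic in the derived category are homotopy equivalent.
\end{proof}

Two problems remain open.

\begin{question}
Does $\DD_1(T)$ determine $\DD(T)^{\Bo}$ over $\Z$ for every tangle $T$? Over a field, do the reduced Khovanov homologies of the closures determine $\DD(T)^{\Bo}$ when $T$ has six or more ends?
\end{question}

\end{document}
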